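\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newcommand{\dKL}{d_{\mathrm{KL}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of Kullback--Leibler approximation\\
by smooth mixtures of regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Norets (2010) on
approximation of conditional densities in the Kullback--Leibler distance by
finite mixtures of normal regressions. The mixtures are the ones he
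constructed. They converge in $L_1$ for standard reasons, and a sum over small
cubes bounds a weighted reciprocal moment of the mixture density by a constant
that does not depend on the target. Uniform integrability finishes the proof.
The continuity, local oscillation and support conditions of the theorem are
replaced by the weaker requirement that the positive part of the log density
be integrable. Together with finite second moments, this is also necessary.
The same estimates cover his models with logit mixing probabilities and with
flexible means, and they recover his two general convergence rates.
\end{abstract}

\section{Introduction}

This paper revisits the approximation theory for finite mixtures of normal
regressions, which belong to the mixtures of experts of Jacobs et al.\ (1991).
Norets (2010) proved that these models approximate nonparametric classes of
conditional densities in the Kullback--Leibler (KL) distance. His main result,
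Proposition~2.1 of that paper, is the convergence of one explicit sequence of
mixtures. His other convergence results are deduced from it or repeat its
argument. I prove it by a shorter argument and under weaker hypotheses.

Let $F$ be the distribution of a response $y\in Y\subset\R^d$ and covariates
$x\in X\subset\R^{d_x}$. Let $f(y|x)$ be the conditional Lebesgue density, set
to zero outside $Y$. The error of a model $\M$ with density $p(y|x,\M)$ is
\[
\dKL(F,\M)=\int\log\frac{f(y|x)}{p(y|x,\M)}\,F(dy,dx)\in[0,\infty].
\]
Densities are jointly measurable in $(y,x)$. The $N(\mu,\sigma^2I)$ density is
written $\phi(y,\mu,\sigma)$, the $L_1$ norm in $y$ is $\|\cdot\|_1$, and
$\log^+t=\max\{0,\log t\}$.

Jiang and Tanner (1999) obtained KL approximation for targets in a one
parameter exponential family. For general targets, the difficulty is that $p$
may be much smaller than $f$ on a set of small probability. Approximation in
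$L_p$, as in Nguyen et al.\ (2020), does not exclude this. The usual remedy is
to bound $p$ below at every point by a local infimum of $f$ and to apply the
dominated convergence theorem (DCT); see Wu and Ghosal (2008), Norets (2010)
and Norets and Pelenis (2012). The conditions this requires still appear in
applications, for example in Ishtiaque et al.\ (2026). For densities without
covariates, Nguyen (2026) avoids the local infimum when the target is
continuous and strictly positive.

The proof below bounds $1/p$ on average under $F$, which can be done for every
$f$. The device is a weighted form of the covering argument used for universal
consistency of kernel regression [Devroye and Wagner (1980), Spiegelman and
Sacks (1980); see Gy\"orfi et al.\ (2002), Chapter~5].

Section~\ref{sec:inf} presents the main result.
Sections~\ref{sec:poly}--\ref{sec:means} carry it over to the other
specifications. All the models, and their names, come from Norets (2010).
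Section~\ref{sec:comp} compares the proofs, and Section~\ref{sec:disc}
concludes.

\section{Infeasible model}\label{sec:inf}

Take disjoint cubes $A_1^m,\dots,A_m^m$ with side $h_m$ and centers $\mu_j^m$,
and let $A_0^m$ be the complement of their union in $\R^d$. Fix any
$\sigma_0>0$. Model $\M_0$ is
\begin{equation}\label{eq:M0}
p(y|x,\M_0)=\sum_{j=1}^mF(A_j^m|x)\,\phi(y,\mu_j^m,\sigma_m)
+F(A_0^m|x)\,\phi(y,0,\sigma_0).
\end{equation}
It is called infeasible because its weights are not parametric functions
of~$x$. The construction is required to satisfy
\begin{equation}\label{eq:design}
\sigma_m\to0,\qquad h_m/\sigma_m\to0,\qquad
F(A_0^m|x)\to0\quad\text{for every }x.
\end{equation}

\begin{assumption}\label{as:main}
$\int\|y\|^2\,dF<\infty$ and $\int\log^+f(y|x)\,dF<\infty$.
\end{assumption}

\begin{proposition}\label{pr:main}
Under \eqref{eq:design} and Assumption~\ref{as:main}, $\dKL(F,\M_0)\to0$ as
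$m\to\infty$.
\end{proposition}

The proof is at the start of the Appendix. Its idea is the following. Let $B$
be the part of a cube of side $\sigma_m$ that lies outside $A_0^m$. On $B$,
the mixture density is at least a constant times $F(B|x)/\sigma_m^d$. When
$1/p$ is integrated over $B$ against $f$, the probability $F(B|x)$ cancels,
however small it is, and a constant times $\sigma_m^d$ remains. The same
cancellation occurs on $A_0^m$. Summing with a normal weight shows that
$\phi(y,0,\sigma_0)/p$ has bounded expectation. This turns $L_1$ convergence
into KL convergence.

Proposition~\ref{pr:main} contains Proposition~2.1 of Norets (2010), which has
the same model and the same conclusion under the following hypotheses.
\begin{enumerate}
\item[(a)] For some $\delta_m\to0$, one has $\sigma_m/\delta_m\to0$ and
$\delta_m^{d-1}h_m/\sigma_m^d\to0$, and the cube of side $\delta_m$ centered
at any given $y\in Y$ eventually misses $A_0^m\cap Y$.
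\item[(b)] Second moments of $y$ exist and, for some $r>0$ and some cubes
$C(r,y,x)\ni y$ of side~$r$,
\begin{equation}\label{eq:locinf}
\int\log\frac{f(y|x)}{\inf_{z\in C(r,y,x)}f(z|x)}\,dF<\infty.
\end{equation}
\item[(c)] The density is almost surely continuous in $y$, the cubes
$C(r,y,x)$ satisfy a geometric condition relative to $A_0^m$, and $\sigma_0$
is large enough.
\end{enumerate}
Hypothesis (a) gives \eqref{eq:design}. Indeed,
$h_m/\sigma_m\le\delta_m^{d-1}h_m/\sigma_m^d$ once $\sigma_m\le\delta_m$, and
the indicator of $A_0^m$ tends to zero on $Y$. Hypothesis (b) gives
Assumption~\ref{as:main}: the infimum of a density over a cube of side $r$ is
at most $r^{-d}$, so the integrand in \eqref{eq:locinf} is at least
$\log^+(r^df)$. Hypothesis (c) is not needed.

Assumption~\ref{as:main} cannot be weakened further.

\begin{proposition}\label{pr:nec}
If $\dKL(F,\M_0)<\infty$ for some $m$, then Assumption~\ref{as:main} holds.
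\end{proposition}

The next two examples were used by Norets (2010) to show where his hypotheses
fail.

\begin{example}
Exponential distribution with rate $\gamma(x)$. Since $f\le\gamma$,
Assumption~\ref{as:main} holds when $\gamma^{-2}$ and $\log^+\gamma$ are
integrable. His Example~2.1 requires integrability of $\gamma$ itself.
\end{example}

\begin{example}
Uniform distribution on $[0,x]$, with $x$ supported on $[1,\infty)$. Since
$f\le1$, Assumption~\ref{as:main} holds when $x^2$ is integrable. His
Example~2.4 shows that the geometric condition in (c) excludes this target.
\end{example}

\subsection{Approximation error bounds}

The two estimates in the proof are explicit, so they also give a rate.

\begin{corollary}\label{co:rate}
Suppose $Y=\R^d$, $f$ is continuously differentiable in $y$ and, for some
$q>2$,
\[
\int\|y\|^q\,dF<\infty,\qquad
J=\iint\|\nabla_yf(y|x)\|\,dy\,F(dx)<\infty.
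\]
Put $\beta=1/(d[2+1/(q-2)])$. For $m=n^d$ with $n$ an integer, let
$\sigma_m=m^{-\beta}$ and $h_m=\sigma_m^2$, and let $A_1^m,\dots,A_m^m$ tile a
cube centered at zero. Then $\dKL(F,\M_0)=O(m^{-\beta}\log m)$.
\end{corollary}

This implies the rate in Corollary~2.1(iii) of Norets (2010), which allows any
exponent below $\beta$. His conditions on local suprema of
$\|\nabla_y\log f\|$ imply $J<\infty$.

\section{Polynomial indices in logit}\label{sec:poly}

Suppose $X$ is compact and each $F(A_j^m|x)$ is continuous and positive in
$x$. Given $\varepsilon_m\downarrow0$, the Stone--Weierstrass theorem supplies
polynomials $P_j^m(x)$ uniformly within $\varepsilon_m$ of
$\log F(A_j^m|x)$. Model $\M_1$ is \eqref{eq:M0} with the weights
$e^{P_j^m(x)}/\sum_{k=0}^me^{P_k^m(x)}$. These are at least
$e^{-2\varepsilon_m}F(A_j^m|x)$. The following corollary results, exactly as
in Norets (2010).

\begin{corollary}
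In this setting, under the conditions of Proposition~\ref{pr:main},
\[
\dKL(F,\M_1)\le\dKL(F,\M_0)+2\varepsilon_m\to0.
\]
\end{corollary}

\section{Linear indices in logit}\label{sec:lin}

Let $X=[0,1]^{d_x}$ be divided into $N(m)$ equal cubes with centers $x_i^m$
and squared diagonal $s_m=d_xN(m)^{-2/d_x}$. For $R_m>0$, model $\M_3$ is
\[
p(y|x,\M_3)=\sum_{i=1}^{N(m)}w_i^m(x)\,p(y|x_i^m,\M_0),\qquad
w_i^m(x)=\frac{\exp\{-R_m\|x-x_i^m\|^2\}}{\sum_l\exp\{-R_m\|x-x_l^m\|^2\}}.
\]
The term $\|x\|^2$ cancels from $w_i^m$. Hence the weights
$w_i^m(x)F(A_j^m|x_i^m)$ of the normal components are logit probabilities with
indices linear in $x$. Condition (4.3) of Norets (2010) is equivalent to
\begin{equation}\label{eq:R}
s_m\to0,\qquad \eta_m=N(m)e^{-R_ms_m}\to0.
\end{equation}

\begin{assumption}\label{as:lin}
For $F$-almost every $(y,x)$, the map $t\mapsto f(y|t)$ is continuous at $x$.
For some $r>0$, the function $\log[f(y|x)/\inf_{\|t-x\|\le r}f(y|t)]$ has an
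$F$-integrable upper bound.
\end{assumption}

\begin{proposition}\label{pr:lin}
Under \eqref{eq:design}, \eqref{eq:R} and Assumptions~\ref{as:main}
and~\ref{as:lin}, $\dKL(F,\M_3)\to0$.
\end{proposition}

This contains his Proposition~4.1. There, $f$ is almost surely continuous in
$(y,x)$, and \eqref{eq:locinf} is assumed with the infimum of $f(z|t)$ over
both $z\in C(r,y,x)$ and $\|t-x\|\le r$. Taking $z=y$ gives
Assumption~\ref{as:lin}. The next corollary implies the rate in his
Corollary~4.1(ii).

\begin{corollary}\label{co:linrate}
In the setting of Corollary~\ref{co:rate}, suppose also that $f$ is positive
and continuously differentiable in $x$, and that
$\int\sup_{\|t-x\|\le r}\|\nabla_t\log f(y|t)\|\,dF<\infty$ for some $r>0$.
Take $N(m)=\lceil m^\beta\rceil^{d_x}$ and $R_m=s_m^{-2}$. Then, in terms of
the number of components $M=(m+1)N(m)$,
\[
\dKL(F,\M_3)=O\bigl(M^{-1/(d_x+1/\beta)}\log M\bigr).
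\]
\end{corollary}

\section{Flexible means and variances}\label{sec:means}

Now let $d=1$. For each $x$, take disjoint intervals
$A_1^m(x),\dots,A_m^m(x)$ of length at most $h_m(x)$ and points
$\mu_j^m(x)\in A_j^m(x)$. Each interval has conditional probability $\pi_m$,
where $\pi_m$ is free of $x$ and $m\pi_m\to1$. Model $\M_4$ has constant
weights:
\[
p(y|x,\M_4)=\sum_{j=1}^m\pi_m\,\phi(y,\mu_j^m(x),\sigma_m(x))
+(1-m\pi_m)\,\phi(y,0,\sigma_0(x)).
\]

\begin{assumption}\label{as:means}
There is a function $r(x)>0$ such that:
\begin{enumerate}
\item $\sigma_m(x)\to0$ for every $x$, $\sup_xh_m(x)/\sigma_m(x)\to0$ and
$\sup_x\sigma_m(x)/r(x)\to0$.
\item $\int\log^+(f/g)\,dF<\infty$ for
$g(y|x)=\min\{\phi(y,0,\sigma_0(x)),\,1/r(x)\}$.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{pr:means}
Under Assumption~\ref{as:means}, $\dKL(F,\M_4)\to0$.
\end{proposition}

This contains Proposition~5.1 of Norets (2010). Part~1 is among his
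hypotheses. He also assumes \eqref{eq:locinf} with $r=r(x)$, which makes
$\log^+(rf)$ integrable, and he assumes that
$\log[r\phi(y,0,\sigma_0(x))]$ is integrable. Part~2 follows because
$f/g=rf\max\{1,\,1/[r\phi(y,0,\sigma_0(x))]\}$.

\section{Comparison with Norets (2010) and Nguyen (2026)}\label{sec:comp}

Norets (2010) bounds the mixture below by a local infimum of $f$ times a
Riemann sum of the normal density. One lemma compares this sum with an
integral by shifting the cells and measuring the uncovered boundary layer. A
second lemma estimates the normal mass outside a cube. Both lemmas are applied
twice: on cubes of an auxiliary side $\delta_m$ for pointwise convergence, and
on cubes with a vertex at $y$ for a dominating function. The geometric
condition in (c) keeps the latter cubes on one side of the boundary of
$A_0^m$.

The present proof does without these two lemmas, the scale $\delta_m$, the
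local infimum and the boundary geometry. The $L_1$ estimate identifies the
limit, so the lower bound on the mixture may lose any constant factor, and the
crudest bound suffices. Two textbook facts are used. The first is that
$\|f*\phi(\cdot,0,\sigma)-f\|_1\to0$ as $\sigma\to0$ for every integrable $f$
[Folland (1999), Theorem~8.14]. The second is that a uniformly integrable
sequence tending to zero in probability tends to zero in mean. Neither says
anything about how small the mixture can be.

Nguyen (2026) is the closest later work known to me. It treats densities
without covariates and asks whether some sequence of finite normal mixtures
converges. In that setting it contains three observations that also appear
here: the reduction to uniform integrability of $\log^+(f/p)$, the necessity
of second moments, and the fact that \eqref{eq:locinf} makes $\log^+f$
integrable. His Theorem~4.2 gives approximation under Assumption~\ref{as:main}
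for continuous, strictly positive densities. It uses different mixtures, built
by uniform approximation on large balls. For the class defined by
\eqref{eq:locinf} and the geometric condition, whose members may vanish, he
invokes Norets and Pelenis (2012). His argument therefore does not replace the
original proof for $\M_0$.

Two other ideas have precedents. Finite KL distance from a fixed reference
density, which is what Assumption~\ref{as:main} amounts to, is the condition
of Barron, Gy\"orfi and van der Meulen (1992) for their modified histograms.
Lemma~\ref{lm:trunc}, needed only for the rates, is a truncation inequality of
the kind used by Wong and Shen (1995).

\section{Discussion}\label{sec:disc}

Convergence of $\M_0$ requires no smoothness of the target and no regularity
of its support. Under \eqref{eq:design}, the KL distance either tends to zero
or is infinite for every $m$. Some regularity in $x$ remains in
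Section~\ref{sec:lin} because $\M_3$ uses the target at only finitely many
covariate values.

Smoothness in $y$ enters only through the rates, which I do not claim to be
optimal. I have not rederived the intermediate bounds of Norets (2010) that
are expressed through $\delta_m$ and local extrema. Inequality
\eqref{eq:bound} takes their place.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
Write $p_m$ for the mixture density and $\phi_0=\phi(\cdot,0,\sigma_0)$. For
$j\ge1$, every point of $A_j^m$ is within $\rho_m=\sqrt d\,h_m$ of $\mu_j^m$.
Take $m$ so large that $\rho_m\le\sigma_m\le\sigma_0$. In the first two steps,
$x$ and $m$ are fixed and dropped from the notation. Put
\[
k(y,z)=\begin{cases}\phi(y,\mu_j,\sigma),&z\in A_j,\ j\ge1,\\
\phi_0(y),&z\in A_0,\end{cases}
\qquad Ku(y)=\int k(y,z)u(z)\,dz,
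\]
so that $p=Kf$.

\emph{Step 1: the $L_1$ error.} The derivative of $\phi(\cdot,z,\sigma)$ in
any unit direction has $L_1$ norm at most $1/\sigma$. Hence
$\|k(\cdot,z)-\phi(\cdot,z,\sigma)\|_1$ is at most $\rho/\sigma$ for
$z\notin A_0$. It is at most $2$ for $z\in A_0$. Integration against $f(z)$
gives
\begin{equation}\label{eq:L1}
\|p-f\|_1\le\rho/\sigma+2F(A_0|x)+\|f*\phi(\cdot,0,\sigma)-f\|_1 .
\end{equation}

\emph{Step 2: the reciprocal moment.} Let $u\ge0$ be integrable, and let
$g\ge0$ satisfy $g\le\phi_0$ on $A_0$. (This proof needs only $u=f$ and
$g=\phi_0$.) Tile $\R^d$ by the cubes $Q=\sigma(i+[0,1)^d)$,
$i\in\mathbb Z^d$. If $y,z\in Q$ and $z\in A_j$ with $j\ge1$, then
$\|y-\mu_j\|\le\sqrt d\,\sigma+\rho\le2\sqrt d\,\sigma$. So
$k(y,z)\ge1/(c\sigma^d)$, where $c=(2\pi)^{d/2}e^{2d}$. Therefore
\[
Ku\ge\frac1{c\sigma^d}\int_{Q\setminus A_0}u\quad\text{on }Q\setminus A_0,
\qquad\qquad Ku\ge g\int_{A_0}u\quad\text{on }A_0 .
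\]
Integrate $ug/Ku$ over each of these sets. Sets on which $u$ has zero mass
contribute nothing (with $0/0=0$), and on the others the mass cancels:
\begin{equation}\label{eq:recip}
\int\frac{ug}{Ku}\,dy\le1+c\,\sigma^d\sum_Q\sup_{Q\setminus A_0}g .
\end{equation}
For an even function $\psi\ge0$ on $\R$ that is nonincreasing on $[0,\infty)$,
\begin{equation}\label{eq:sum}
\sigma\sum_{i\in\mathbb Z}\sup_{[i\sigma,(i+1)\sigma)}\psi
\le2\sigma\sum_{i\ge0}\psi(i\sigma)\le2\sigma\psi(0)+\int\psi .
\end{equation}
This is at most $2$ for each of the $d$ univariate factors of $\phi_0$. Thus
$\int f\phi_0/p\,dy\le1+2^dc$.

\emph{Step 3: conclusion.} By \eqref{eq:design} and \eqref{eq:L1},
$\|p_m-f\|_1\to0$ for every $x$. These norms are at most $2$, so
$\int|p_m/f-1|\,dF\to0$. Hence $\log^+(f/p_m)\to0$ in $F$-probability. Next,
\[
\log^+(f/p_m)\le\log^+(f/\phi_0)+\log^+(\phi_0/p_m).
\]
The first term on the right is free of $m$ and integrable by
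Assumption~\ref{as:main}. The second is bounded in $L_2(F)$ by Step~2, because
$(\log^+t)^2\le t$. So $\log^+(f/p_m)$ is uniformly integrable, and
$0\le\dKL(F,\M_0)\le\int\log^+(f/p_m)\,dF\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nec}]
The negative part of $\log(f/p_m)$ is at most $p_m/f$, which is
$F$-integrable. So $V=\log^+(f/p_m)$ is integrable. There are constants
$B\ge1$ and $b>0$ such that every component, and hence $p_m$, is at most
$Be^{-2b\|y\|^2}$. Thus $\log f+2b\|y\|^2\le V+\log B$. It follows that
$\log^+f\le V+\log B$ and
\[
b\|y\|^2\le V+\log B+\log\frac{e^{-b\|y\|^2}}{f}
\le V+\log B+\frac{e^{-b\|y\|^2}}{f}.
\]
The last term has $F$-integral at most $\int e^{-b\|y\|^2}dy<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:rate}]
The tiled cube has side $L=h_mm^{1/d}=\sigma_m^{-1/(q-2)}\ge1$. Let $g=L^{-d}$
on this cube and $g=\phi_0$ on $A_0^m$. By Lemma~\ref{lm:trunc},
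\begin{equation}\label{eq:bound}
\dKL(F,\M_0)\le(1+2\log m)\int\|p_m-f\|_1\,F(dx)
+\int\log^+\frac{f}{mg}\,dF+\frac1m\int\frac g{p_m}\,dF .
\end{equation}
Since $\|y\|\ge L/2$ on $A_0^m$, the moment condition gives
\begin{equation}\label{eq:tail}
\int_{\{y\in A_0^m\}}(1+\|y\|^2)\,dF=O(L^{-(q-2)})=O(\sigma_m).
\end{equation}
Also, $\|f(\cdot-v|x)-f(\cdot|x)\|_1\le\|v\|\int\|\nabla_yf\|\,dy$, so the
last term of \eqref{eq:L1} has average at most $\sqrt d\,\sigma_mJ$. The first
term of \eqref{eq:bound} is therefore $O(\sigma_m\log m)$.

At most $(L/\sigma_m+2)^d$ cubes $Q$ meet the tiled cube. By \eqref{eq:recip},
the third term is at most $(1+3^dc)/m$ for large $m$.

For the second term, $L^d/m=h_m^d$ and $\log^+t\le d\,t^{1/d}$ give
\[
\log^+\frac f{mg}\le d\,h_mf^{1/d}+1_{A_0^m}(y)\log^+\frac1{\phi_0}.
\]
The last summand has integral $O(\sigma_m)$ by \eqref{eq:tail}. The Sobolev
inequality states that $\|u\|_{d/(d-1)}\le c_d\int\|\nabla u\|$ when $u$ and
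$\nabla u$ are integrable on $\R^d$ [Brezis (2011), Theorem~9.9; for $d=1$ it
is the elementary bound $\sup|u|\le\int|u'|$]. By H\"older's inequality,
$\int f^{1+1/d}dy\le\|f\|_{d/(d-1)}$. Hence $\int f^{1/d}dF\le c_dJ$, and the
second term is $O(\sigma_m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lin}]
The model density is now $p_m=Kf_m$, where
$f_m(y|x)=\sum_iw_i^m(x)f(y|x_i^m)$. The logit weights are bounded as in
Norets (2010). Some center has $\|x-x_i^m\|^2\le s_m$, so the centers with
$\|x-x_i^m\|^2>2s_m$ carry total weight at most $\eta_m$. For
$u_m=\min\{f,f_m\}$ and large $m$, this gives
\begin{equation}\label{eq:um}
0\le\log\frac f{u_m}\le-\log(1-\eta_m)
+\log\frac{f(y|x)}{\inf_{\|t-x\|^2\le2s_m}f(y|t)} .
\end{equation}
By Assumption~\ref{as:lin} and the DCT, $\Delta_m=\int\log(f/u_m)\,dF\to0$.

Each $k(\cdot,z)$ is a density, so $K$ does not increase $L_1$ norms, and
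\begin{equation}\label{eq:L1lin}
\int\|p_m-Kf\|_1\,F(dx)\le\int\|f_m-f\|_1\,F(dx)
=2\int\Bigl(1-\frac{u_m}f\Bigr)dF\le2\Delta_m .
\end{equation}
With \eqref{eq:L1}, this shows that $\log^+(f/p_m)\to0$ in probability.
Moreover,
\[
\log^+\frac f{p_m}\le\log\frac f{u_m}+\log^+\frac f{\phi_0}
+\log^+\frac{u_m\phi_0}{fp_m}.
\]
The first term tends to zero in mean, and the second is integrable. The third
is bounded in $L_2(F)$ by \eqref{eq:recip} with $u=u_m$ and $g=\phi_0$, since
$p_m\ge Ku_m$. Uniform integrability and the claim follow as in Step~3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:linrate}]
Here $s_m^{1/2}$ has order $\sigma_m$ and
$\eta_m=N(m)e^{-1/s_m}=o(\sigma_m)$. The mean value theorem and \eqref{eq:um}
give $\Delta_m=O(\sigma_m)$. Repeat the proof of Corollary~\ref{co:rate},
applying Lemma~\ref{lm:trunc} with $gu_m/f$ in place of $g$. By
\eqref{eq:L1lin}, the first term of \eqref{eq:bound} grows by at most
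$2(1+2\log m)\Delta_m$. The second grows by at most $\Delta_m$. The third
keeps its bound, by \eqref{eq:recip} with $u=u_m$. Thus
$\dKL(F,\M_3)=O(m^{-\beta}\log m)$, and $M$ has order $m^{1+\beta d_x}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:means}]
Inequalities \eqref{eq:L1} and \eqref{eq:recip} were proved for fixed $x$, and
they used only that each cell lies within $\rho\le\sigma$ of its mean. They
apply here with $\rho=h_m(x)$, $\sigma=\sigma_m(x)$ and
$F(A_0|x)=1-m\pi_m$. For large $m$, $h_m(x)\le\sigma_m(x)\le r(x)$ for all
$x$. With $\psi=g(\cdot|x)$ from Assumption~\ref{as:means}, the right side of
\eqref{eq:sum} is then at most $3$. So $\int g/p_m\,dF\le1+3c$, and Step~3
applies with $g$ in place of $\phi_0$.
\end{proof}

\begin{lemma}\label{lm:trunc}
For positive numbers $f,p,g$ and $m\ge1$,
\[
\log\frac fp\le(1+2\log m)\Bigl|1-\frac pf\Bigr|+\log^+\frac f{mg}
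+\frac g{mp}.
\]
\end{lemma}

\begin{proof}
Only $f>p$ needs proof. Put $w=\min\{\log(f/p),2\log m\}$. Since
$(1+w)e^{-w}\le1$,
\[
w\le(1+w)(1-e^{-w})\le(1+2\log m)(1-p/f).
\]
The remainder $\log(f/p)-w=\log^+[f/(m^2p)]$ is at most
$\log^+[f/(mg)]+\log^+[g/(mp)]$. Finally, $\log^+t\le t$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Barron, A. R., Gy\"orfi, L. and van der Meulen, E. C. (1992).
Distribution estimation consistent in total variation and in two types of
information divergence. \emph{IEEE Trans. Inform. Theory} \textbf{38}
1437--1454.
\item Brezis, H. (2011). \emph{Functional Analysis, Sobolev Spaces and Partial
Differential Equations}. Springer, New York.
\item Devroye, L. and Wagner, T. J. (1980). Distribution-free consistency
results in nonparametric discrimination and regression function estimation.
\emph{Ann. Statist.} \textbf{8} 231--239.
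\item Folland, G. B. (1999). \emph{Real Analysis}, 2nd ed. Wiley, New York.
\item Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A
Distribution-Free Theory of Nonparametric Regression}. Springer, New York.
\item Ishtiaque, N., Haque, S. A., Alam, K. A. and Jahara, F. (2026).
Universality of Gaussian-mixture reverse kernels in conditional diffusion.
arXiv:2604.13470.
\item Jacobs, R. A., Jordan, M. I., Nowlan, S. J. and Hinton, G. E. (1991).
Adaptive mixtures of local experts. \emph{Neural Comput.} \textbf{3} 79--87.
\item Jiang, W. and Tanner, M. A. (1999). Hierarchical mixtures-of-experts for
exponential family regression models: Approximation and maximum likelihood
estimation. \emph{Ann. Statist.} \textbf{27} 987--1011.
\item Nguyen, H. D. (2026). Characterisations of Kullback--Leibler
approximation by finite Gaussian mixtures. arXiv:2604.10899.
\item Nguyen, H. D., Nguyen, T., Chamroukhi, F. and McLachlan, G. (2020).
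Approximations of conditional probability density functions in Lebesgue spaces
via mixture of experts models. arXiv:2012.02385.
\item Norets, A. (2010). Approximation of conditional densities by smooth
mixtures of regressions. \emph{Ann. Statist.} \textbf{38} 1733--1766.
\item Norets, A. and Pelenis, J. (2012). Bayesian modeling of joint and
conditional distributions. \emph{J. Econometrics} \textbf{168} 332--346.
\item Spiegelman, C. and Sacks, J. (1980). Consistent window estimation in
nonparametric regression. \emph{Ann. Statist.} \textbf{8} 240--246.
\item Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood
ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} \textbf{23}
339--362.
\item Wu, Y. and Ghosal, S. (2008). Kullback Leibler property of kernel
mixture priors in Bayesian density estimation. \emph{Electron. J. Stat.}
\textbf{2} 298--331.
\end{list}

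\end{document}
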